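\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Maximal Goos-H\"{a}nchen shift at a given transmittance in graphene-assisted frustrated total internal reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The largest Goos-H\"{a}nchen shift compatible with a transmittance $T$ is derived for a double prism whose evanescent gap contains any number of graphene sheets, with arbitrary positions and dopings. Apart from two explicit corrections, the shift cannot exceed $L\ln(1/T)$, where the length $L$ does not depend on the arrangement of the sheets. An explicit stack approaches this limit as the quality factor of graphene grows, over an angular window that does not shrink, whereas the known two-sheet configuration is restricted to $2L(1-\sqrt{T})$. A reflectionless, gate-tunable design is solved exactly with loss included. At 1~THz and $T\approx0.5$ it gives 3.4 to 5 times the largest shift possible at the same angle in the two-sheet configuration with doping up to $0.7$~eV. Large backward shifts in transmission are shown to be impossible away from grazing incidence.
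\end{abstract}

\maketitle

Frustrated total internal reflection (FTIR) is the standard optical realization of tunneling, and it is used in couplers, filters and beam splitters \cite{Zhu}. A beam that crosses the gap between two prisms leaves with a lateral displacement, the Goos-H\"{a}nchen (GH) shift, which is closely tied to the tunneling time \cite{Steinberg}. In a bare gap this shift is typically of the order of a wavelength, while the transmittance falls exponentially with the gap width. Resonant coatings, such as metal quantum wells \cite{Broe} or dielectric films \cite{LiJAP}, increase both quantities. A sensor or a switch needs them to be large together, and so it is important to know how far the enhancement can go in the presence of loss.

Graphene is an attractive coating because a gate controls its conductivity. Chen, Ban, Zhu and Chen \cite{Chen} showed that one sheet on each prism produces a plasmonic transmission resonance at terahertz frequencies, with an enlarged and tunable GH shift. Tunable shifts have also been predicted in reflection \cite{Fan,Tang}. Graphene multilayers are known to be hyperbolic media \cite{Othman}, to support several prism-coupled plasmons \cite{Yao}, and to allow zero reflection \cite{Liang}. Finite-beam calculations for plasmonic \cite{Kim} and photonic-crystal \cite{Wu} resonances report shifts comparable to the beam radius. On the side of general limits, passivity restricts graphene modulators \cite{Tamagnone} and, through the Schwarz-Pick lemma, the change in response that a lossy tuner can produce \cite{Nadarloo}, while causality gives lower bounds on transmission delays \cite{Han}. To our knowledge, neither an upper limit on the graphene-assisted shift itself nor a structure that reaches one has been given.

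In this Letter, we prove such a limit for all planar arrangements of sheets in an evanescent gap, and we construct stacks that attain it asymptotically. We also bound the configuration of Ref.~\cite{Chen} over all its parameters and show that it falls short. The result is a geometry-independent counterpart of two classical observations: the loss of a filter is roughly proportional to its delay \cite{Cohn}, and the damping of a quasistatic plasmon is fixed by the material \cite{WangShen}. The proof borrows the rotation of an energy identity by a phase, familiar from the theory of composites \cite{Milton}. The designs use image-impedance and quarter-wave matching \cite{Pozar}.

Consider two prisms of index $n$ separated by a gap $0<x<a$. The gap consists of finitely many homogeneous lossless layers with permittivities $0<\epsilon\le n_0^2<n^2$. It contains finitely many sheets of conductivity $\sigma_j$, some of which may lie on the prism faces. A TM wave $H(x)e^{i(k_yy-\omega t)}\hat z$ is incident at an angle $\theta>\theta_c=\arcsin(n_0/n)$. We write $k_0=2\pi/\lambda$, $(k_x,k_y)=nk_0(\cos\theta,\sin\theta)$, and
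\beq
\kappa^2=k_y^2-n_0^2k_0^2,\qquad K=\frac{k_x}{n^2},\qquad
\ell_j=\frac{\sigma_j}{i\omega\epsilon_0},
\eeq
where $\epsilon_0$ is the vacuum permittivity. The function $P=H'/\epsilon$ is proportional to $E_y$ and is continuous. Maxwell's equations become
\beq\label{ode}
H'=\epsilon P,\qquad P'=\frac{\xi+v}{\epsilon}H,\qquad [H]_j=-\ell_jP_j .
\eeq
Here $\xi=\kappa^2$, $v=(n_0^2-\epsilon)k_0^2\ge0$, and $[H]_j$ is the jump across sheet $j$. A layer of thickness $d$ and a sheet act on $(H,P)$ by the matrices
\beq\label{matrices}
\begin{pmatrix}\cosh\gamma d&\frac{\epsilon}{\gamma}\sinh\gamma d\\
\frac{\gamma}{\epsilon}\sinh\gamma d&\cosh\gamma d\end{pmatrix},
\qquad
\begin{pmatrix}1&-\ell_j\\0&1\end{pmatrix},
\eeq
with $\gamma^2=\xi+v$. Let $M$ be their ordered product, so that $\det M=1$. We normalize the field to $(H,P)=(1,iK)$ at the exit and write it as $(F+G,\,iK(F-G))$ at the entrance. The transmission and reflection coefficients are then $t=1/F$ and $r=G/F$, with
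\beq\label{FG}
\begin{split}
2F&=M_{11}+M_{22}-iKM_{12}+iM_{21}/K,\\
2G&=M_{22}-M_{11}-iKM_{12}-iM_{21}/K .
\end{split}
\eeq
Reversing the structure interchanges $M_{11}$ and $M_{22}$. This leaves $t$ unchanged and gives the reflection coefficient $r'$ from the other side. The transmittance is $T=|t|^2$, and the stationary-phase shift along $+y$ is \cite{Artmann}
\beq\label{shift}
s=-\frac{\dd\arg t}{\dd k_y}=\im\frac{\dd\ln F}{\dd k_y}.
\eeq

At terahertz frequencies, graphene with chemical potential $\mu$ and relaxation time $\tau$ has the Drude conductivity \cite{Hanson}
\beq\label{drude}
\sigma=\frac{ie^2\mu}{\pi\hbar^2(\omega+i/\tau)} .
\eeq
Thus $\ell=\ell_R(1-i/Q)$, with $\ell_R>0$ proportional to $\mu$ and with the quality factor $Q=\omega\tau$. For the general limit we assume only that, for some $Q>0$,
\beq\label{hyp}
\re\sigma_j\ge0,\qquad \im\sigma_j\le Q\re\sigma_j .
\eeq
This allows unequal relaxation times and interband absorption. Equivalently, $\ell_j=|\ell_j|e^{-i\phi_j}$ with $\phi\le\phi_j\le\pi$, where $\phi=\arctan(1/Q)$.

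Our first result is that every such structure obeys
\beq\label{main}
-s_0\sqrt{1-T}\le s\le L\ln\frac{1+Q^{-2}}{T}+s_0\sqrt{1-T},
\eeq
where
\beq\label{L}
L=\frac{k_y}{\kappa^2}\sqrt{1+Q^2},\qquad s_0=\frac{k_y}{k_x^2}.
\eeq
The gap width and the number, positions and dopings of the sheets do not appear.

To prove it, regard $\xi$ and $K$ as independent variables of $F$. Equation (\ref{FG}) gives $K\partial_K\ln F=(r+r')/2$. Since $\dd\ln K/\dd k_y=-s_0$, we have
\beq\label{split}
s=s_p-\frac{s_0}{2}\im(r+r'),\qquad s_p=2k_y\im\partial_\xi\ln F .
\eeq
The term containing $r+r'$ is the familiar self-interference contribution \cite{Winful,ChenOL}. Now keep $K>0$ fixed and let $\xi$ be complex. Integrating $(H^*P)'$ across the structure with Eq.~(\ref{ode}) gives
\begin{multline}
iK\left[1+|G|^2-|F|^2+2i\im(F^*G)\right]\\
=A+\xi B-\sum_j\ell_j^*|P_j|^2,
\end{multline}
where $A=\int(\epsilon|P|^2+v|H|^2/\epsilon)\,\dd x\ge0$ and $B=\int|H|^2\epsilon^{-1}\dd x>0$. We multiply by $e^{-i\chi}$, with $0\le\chi<\pi/2$, and take the imaginary part:
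\begin{multline}\label{identity}
K\cos\chi\left[1+|G+iF\tan\chi|^2-\frac{|F|^2}{\cos^2\chi}\right]\\
=B\im(\xi e^{-i\chi})-A\sin\chi\\
-\sum_j|\ell_j||P_j|^2\sin(\phi_j-\chi).
\end{multline}
For $\chi\le\phi$ the last two terms are nonpositive. Therefore
\beq\label{halfplane}
|F|\ge\cos\chi\quad\text{whenever}\quad\im(\xi e^{-i\chi})\le0 .
\eeq
For $\chi=0$ and real $\xi$, Eq.~(\ref{identity}) also gives $|r|^2\le1-T$, and the same holds for $r'$. The self-interference term is thus at most $s_0\sqrt{1-T}$ in modulus, and it remains to bound $s_p$.

For the lower bound, note that the matrices (\ref{matrices}) are even in $\gamma$. Hence $F$ is an entire function of $\xi$ of order at most $1/2$. By Eq.~(\ref{halfplane}) with $\chi=0$, all its zeros $\xi_m$ have $\im\xi_m>0$. Hadamard's factorization theorem \cite{Ahlfors} gives $F(\xi)=F(0)\prod_m(1-\xi/\xi_m)$, so that
\beq\label{poles}
s_p=2k_y\sum_m\frac{\im\xi_m}{|\kappa^2-\xi_m|^2}\ge0 .
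\eeq
This is the spatial analogue of the pole expansion of the transmission time \cite{Kang}, in a system without transmission zeros.

For the upper bound, take $\chi=\phi$. The function $g=\ln(F/\cos\phi)$ is holomorphic with $\re g\ge0$ in the half-plane $\im(\xi e^{-i\phi})<0$. The Schwarz-Pick lemma \cite{Ahlfors} states that such a function satisfies $|g'|\le\re g/D$ at distance $D$ from the boundary. The physical point $\xi=\kappa^2$ lies in this half-plane, at $D=\kappa^2\sin\phi$. Hence
\beq
s_p\le\frac{2k_y}{\kappa^2\sin\phi}\ln\frac{|F|}{\cos\phi}
=L\ln\frac{1+Q^{-2}}{T},
\eeq
which completes the proof of Eq.~(\ref{main}).

The lower bound settles the direction of the shift. For $n=1.605$ and $\theta\le60^\circ$ one has $s_0<0.35\lambda$, so no choice of $\mu$ or $\tau$ gives a large backward shift. Such shifts require nearly grazing incidence, the regime in which they occur for a dielectric slab \cite{LiPRL}. The shift in Ref.~\cite{Chen} is defined with the sign opposite to Eq.~(\ref{shift}), so the large negative values reported there are forward displacements. With either convention, the switching of a large shift between the two signs proposed in that work is excluded away from grazing incidence. The upper bound, in turn, quantifies the advantage of graphene over a metal film treated as a Drude sheet. A relaxation time of tens of femtoseconds gives $Q<1$ at 1~THz, and $L$ is then more than 25 times smaller than for $\tau=6$~ps.

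Next, we bound the configuration of Ref.~\cite{Chen}, namely an air gap with one Drude sheet $\ell$ on each prism. From here on $n_0=1$; another uniform spacer is covered by $\ell\to\ell/n_0^2$ and $K\to n_0^2K$. Equations (\ref{matrices}) and (\ref{FG}) give the factorized form
\beq\label{two}
F=-iK\,\frac{(\Lambda-p_+)(\Lambda-p_-)}{p_+-p_-},
\eeq
where $p_+=\kappa^{-1}\coth(\kappa a/2)$, $p_-=\kappa^{-1}\tanh(\kappa a/2)$, $\Lambda=\ell_R-i\Gamma$ and $\Gamma=1/K+\ell_R/Q$. Differentiation gives $-\xi\partial_\xi p_\pm=w_\pm p_\pm$, where the weights $w_\pm=(1\pm\kappa a/\sinh\kappa a)/2$ are positive and add up to one. Consequently,
\beq
s_p=\frac{2k_y}{\kappa^2}\sum_\pm w_\pm\frac{p_\pm\Gamma}{|\Lambda-p_\pm|^2}.
\eeq
Using $|\Lambda-p|^2\ge2p(|\Lambda|-\ell_R)$ and setting $q=\ell_R/\Gamma$, we find
\beq\label{twobound}
s\le\frac{k_y}{\kappa^2}\left(q+\sqrt{1+q^2}\right)+s_0\sqrt{1-T}.
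\eeq
Moreover, $t=(i/K)[(\Lambda-p_+)^{-1}-(\Lambda-p_-)^{-1}]$, and both reciprocals lie on one circle of diameter $1/\Gamma$. Thus $\sqrt T\le1/(K\Gamma)$. Since $q=Q[1-1/(K\Gamma)]$ and $\Gamma\ge1/K$,
\beq\label{q}
q\le\min\{K\ell_R,\;Q(1-\sqrt T)\}.
\eeq
The shift is therefore capped by the available doping. Even with unlimited doping, $s/L$ cannot exceed $2(1-\sqrt T)$ as $Q\to\infty$. The angular width is restricted too. Each factor $\Lambda-p_\pm$ stays in the lower half-plane, so on any interval of angles above $\theta_c$,
\beq\label{twoband}
\int s\,\dd k_y<2\pi .
\eeq

All three restrictions are removed by cascading $N$ suitably matched cells. Each cell is an air layer of thickness $d$ between two Drude sheets $\ell$. An inner plane thus carries $2\ell$, for example as two electronically decoupled monolayers. With $C=\cosh\kappa d$ and $S=\sinh\kappa d$, define the Bloch phase $\psi$ and the impedance $Z$ by
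\beq\label{bloch}
\cos\psi=C-\ell\kappa S,\qquad Z=\frac{\kappa S}{\sin\psi},
\eeq
where $0\le\re\psi\le\pi$ and $\im\psi\le0$. The cell matrix has equal diagonal entries $\cos\psi$, lower left entry $\kappa S$ and unit determinant. Its $N$th power is therefore
\beq\label{power}
M_N=\begin{pmatrix}\cos N\psi&-Z^{-1}\sin N\psi\\ Z\sin N\psi&\cos N\psi\end{pmatrix}.
\eeq
With $\rho=(Z-K)/(Z+K)$ and $X=e^{-2iN\psi}$, so that $|X|\le1$, Eq.~(\ref{FG}) yields
\beq\label{tr}
t=\frac{(1-\rho^2)e^{-iN\psi}}{1-\rho^2X},\qquad
r=-\frac{\rho(1-X)}{1-\rho^2X}.
\eeq

Loss normally makes $Z$ complex and prevents exact matching. This is avoided at the center of the pass band. At a design angle $\theta_0$ with $Q\kappa>K$, choose the doping and the thickness from
\beq\label{design}
\ell_R=\frac{C}{\kappa S},\qquad
S^2=\frac{K^2(Q^2+1)}{Q^2\kappa^2-K^2}.
\eeq
The first condition gives $\cos\psi=ih$ with $h=C/Q$. Hence $\psi=\pi/2-i\arsinh h$, and $\sin\psi=\sqrt{1+h^2}$ is real. The second condition is then equivalent to $Z=K$. Both $\rho^2$ and its derivative vanish at $\theta_0$, so $s=N\re(\dd\psi/\dd k_y)$. From Eq.~(\ref{bloch}), $\sin\psi\,\partial_\kappa\psi=\ell(S+\kappa dC)-Sd$. We obtain, exactly and for every $N$,
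\beq\label{exact}
\begin{gathered}
r=0,\qquad T=e^{-2N\arsinh h},\\
s=N\,\frac{k_y}{\kappa^2}\,\frac{C+\kappa d/S}{\sqrt{1+h^2}} .
\end{gathered}
\eeq
The shift grows linearly with $N$ at fixed doping, and all the power that is not absorbed is transmitted. For large $Q$,
\beq\label{eff}
\frac{s}{L\ln(1/T)}\to\frac12\left(1+\frac{2\kappa d}{\sinh2\kappa d}\right),
\eeq
which always exceeds $1/2$ and tends to one for thin cells.

Equation (\ref{design}) gives thin cells only when $K\ll\kappa$, but two further cells lift this condition. Fix any $\theta_0>\theta_c$ and any $d>0$, and keep $\ell_R=C/(\kappa S)$. At each end add a cell of thickness $d_1$ whose sheets have $\re\ell_1=\kappa^{-1}\coth\kappa d_1$, where $\kappa\sinh\kappa d_1=\sqrt{K\kappa S}\equiv b$. If $W$ is the matrix of this cell, then $M=WM_NW$, and
\beq\label{ab}
F=e^{iN\psi}(\alpha+\beta X).
\eeq
The functions $\alpha$, $\beta$ and $\psi$ do not depend on $N$. They are smooth in $(k_y,1/Q)$ near the lossless design point $(k_{y0},0)$. At that point $\psi=\pi/2$, $Z=\kappa S$, and
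\beq
W=\begin{pmatrix}0&-1/b\\ b&0\end{pmatrix}.
\eeq
Multiplying Eq.~(\ref{power}) by this $W$ on both sides changes its sign and replaces $Z$ by $b^2/Z=K$. Hence $\alpha=-1$ and $\beta=0$ there.

Now take $N=\lfloor\nu Q\rfloor$ with fixed $\nu>0$, and put $\delta=|k_y-k_{y0}|/k_0+1/Q$. Then $\alpha\pm\beta X=-1+O(\delta)$, and Eq.~(\ref{bloch}) gives $\im\psi=-[C+O(\delta)]/Q$. With a dot denoting $\dd/\dd k_y$,
\beq\label{derivative}
\frac{\dot F}{F}=iN\dot\psi\,\frac{\alpha-\beta X}{\alpha+\beta X}
+\frac{\dot\alpha+\dot\beta X}{\alpha+\beta X},
\eeq
where $\dot\psi=(k_y/\kappa^2)(C+\kappa d/S)+O(\delta)$ and the last term is bounded. It follows that
\beq\label{asym}
\begin{split}
\ln(1/T)&=2\nu C+O(\delta),\\
s/L&=\nu(C+\kappa d/S)+O(\delta).
\end{split}
\eeq
Here $C$, $S$, $\kappa$ and $L$ are taken at $\theta_0$, and the error constants are independent of $Q$.

Given a target $0<T_*<1$ and a fraction $\eta<1$, we first choose $d$ so small that $C+\kappa d/S>2\eta C$. We then take $2\nu C$ slightly below $\ln(1/T_*)$, and finally $\delta$ small. By Eq.~(\ref{asym}), for all large $Q$ the stack has $T\ge T_*$ and $s\ge\eta L\ln(1/T_*)$ throughout an angular window that is independent of $Q$. Let $s_{\max}$ be the supremum of the shift at $\theta_0$ over all structures that satisfy Eq.~(\ref{hyp}) and have $T\ge T_*$. Combining the construction with Eq.~(\ref{main}), we reach our second result:
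\beq\label{sharp}
\lim_{Q\to\infty}\frac{s_{\max}}{L}=\ln\frac1{T_*}
\eeq
for every prism index, every angle $\theta_c<\theta_0<\pi/2$ and every $T_*$. This is strictly above the two-sheet ceiling $2(1-\sqrt{T_*})$. The ratio tends to one as $T_*\to1$, is $1.18$ at $T_*=0.5$ and $1.68$ at $T_*=0.1$, and diverges as $T_*\to0$. Very thin cells need a large $\ell_R$, and hence several monolayers per plane.

\begin{table}[tbp]
\caption{Reflectionless stacks from Eqs.~(\ref{design}) and (\ref{exact}), for $n=1.605$, $\lambda=300~\mu$m and $\tau=6$~ps ($Q=37.7$). The last three columns are in units of $\lambda$. ``Limit'' is Eq.~(\ref{main}) at the same $T$. ``Two'' is the ceiling (\ref{twobound}) for the two-sheet configuration with $\mu\le0.7$~eV, at any gap width and any $T$. Both bounds are rounded up.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\theta_0$ & $d$ ($\mu$m) & $\mu$ (eV) & $N$ & $T$ & $s$ & Limit & Two\\
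\hline
$40^\circ$ & 262 & 0.63 & 6 & 0.51 & 43.9 & 65.5 & 12.7\\
$45^\circ$ & 66.7 & 0.42 & 10 & 0.50 & 13.8 & 16.4 & 3.01\\
$60^\circ$ & 15.7 & 0.48 & 12 & 0.51 & 5.79 & 6.24 & 1.15\\
\end{tabular}
\end{ruledtabular}
\end{table}

The gain is larger when the doping is limited. Table~\ref{table} evaluates the closed formulas with material parameters from Ref.~\cite{Chen}. At the price of absorbing half the power, the stacks give 3.4 to 5 times the ceiling of the two-sheet configuration with $\mu\le0.7$~eV, although each of their sheets is less heavily doped. The $60^\circ$ design is within $8\%$ of the limit for all structures. It also exceeds the value $5.34\lambda$ that Eqs.~(\ref{twobound}) and (\ref{q}) allow at the same transmittance with unlimited doping.

The matching survives gate tuning. Let $\mu$ vary while the geometry (\ref{design}) and the angle are fixed. Then $Z/K=\sqrt{1+h^2}/\sin\psi$, and Eq.~(\ref{tr}) gives
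\beq\label{gate}
\rho=\frac{\cos^2\psi+h^2}{(\sqrt{1+h^2}+\sin\psi)^2},\qquad
|r|\le\frac{2|\rho|}{1-|\rho|^2}.
\eeq
For the $60^\circ$ design and $0.25~\text{eV}\le\mu\le0.70$~eV, one has $|\cos\psi|<0.502$. Since $\re\sin\psi\ge(1-|\cos\psi|^2)^{1/2}$, this implies $|\rho|<0.073$. The reflectance therefore stays below $2.2\%$ for every $N$. For $N=12$, substitution in Eqs.~(\ref{shift}) and (\ref{tr}) shows that this gate range moves the beam continuously from $s=3.4\lambda$ at $T=0.66$ to $s=9.9\lambda$ at $T=0.32$. By Eqs.~(\ref{main}) and (\ref{twobound}), the two-sheet configuration spans less than $1.5\lambda$ at this angle over the same gate range.

Finally, we turn to finite beams. Let the incident beam have a smooth real spectrum $f(k_y)$, supported in a closed interval of angles between $\theta_c$ and $\pi/2$, and let $f^2\dd k_y$ be the fraction of the power in $\dd k_y$. The transmitted power and the centroid shift are $\bar T=\int f^2T\,\dd k_y$ and $\bar s=\bar T^{-1}\int f^2Ts\,\dd k_y$. With the weight $f^2T/\bar T$ the mean of $1/T$ is $1/\bar T$. Jensen's inequality and Eq.~(\ref{main}) then give
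\beq
-\max s_0\le\bar s\le(\max L)\ln\frac{1+Q^{-2}}{\bar T}+\max s_0,
\eeq
with the maxima taken over the spectrum. Thus the limit does not rely on the stationary-phase approximation. The length $L$ diverges at $\theta_c$, but a beam must become correspondingly wide to keep its spectrum above that angle.

The stack can also displace a beam by many widths without deforming it. For $|k_y-k_{y0}|\le k_0Q^{-2/3}$, Taylor expansion of $\psi$ in Eq.~(\ref{ab}), together with Eq.~(\ref{derivative}), gives
\beq
t(k_y)=t(k_{y0})\,e^{-is(k_y-k_{y0})}\left[1+O(Q^{-1/3})\right],
\eeq
where $s$ is the shift at $k_{y0}$. A beam filling this window has a width of order $Q^{2/3}/k_0$, while $s$ is proportional to $Q$. At fixed transmittance it is moved by a number of widths that grows as $Q^{1/3}$, with vanishing distortion. For two sheets, Eq.~(\ref{twoband}) keeps the mean shift over a window $\Delta k_y$ below one diffraction-limited width $2\pi/\Delta k_y$, however small the loss.

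In conclusion, the GH shift in graphene-assisted FTIR is bounded by Eq.~(\ref{main}), and the coefficient of its leading term $L\ln(1/T)$ cannot be improved at large $Q$. Matched stacks approach this limit over a fixed angular window, exceed the ceiling of the two-sheet configuration, and remain nearly reflectionless under gating. The results assume local sheet conductivities and a planar gap that is evanescent throughout. They do not restrict reflected beams or gratings, and the upper bound does not apply to films that guide the wave by their own refractive index. Within this class, the best trade-off between shift and transmittance at a given angle depends on graphene only through $\omega\tau$ when that product is large.

\end{document}
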